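\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lc}{l.c.}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bG}{\mathbf{G}}

\title{On locally compact quantum groups\\ whose algebras are non-injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ and $\Lambda$ be arbitrary countable groups and let $\cR_{0,1}$ be the hyperfinite $\mathrm{II}_\infty$ factor. We construct a locally compact quantum group whose von Neumann algebra is $\cL(\Gamma)\otimes\cR_{0,1}$ and whose dual von Neumann algebra is $\cL(\Lambda)\otimes\cR_{0,1}$. We construct a second one for which the two algebras are the infinite amplifications of $\cL(\Gamma*\FF_\infty)$ and $\cL(\Lambda*\FF_\infty)$. Thus, after infinite amplification, any two McDuff group factors are in duality, and so are two copies of the free group factor $\cL(\FF_\infty)$. In particular both algebras can be full factors, and a non-injective factor can have a hyperfinite factor as its dual.

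\medskip\noindent
\emph{Key words:} quantum groups, factors, bicrossed product, group von Neumann algebras.
\end{abstract}

\section{Introduction}

A locally compact (\lc) quantum group, as defined by Kustermans and Vaes \cite{KV}, is a von Neumann algebra $M$ equipped with a comultiplication $\Delta$ and invariant weights. It determines a second von Neumann algebra $\hat M$, the algebra of the dual quantum group. For an ordinary group one of the two algebras is abelian. At the other extreme both are factors. Let us say that a pair $(P,Q)$ of von Neumann algebras is \emph{realized} if $M\simeq P$ and $\hat M\simeq Q$ for some \lc{} quantum group. The problem is to find the realized pairs of factors, and so to understand how far one of the two algebras constrains the other.

Fima posed this problem in \cite{Fima} at the level of types. Pairs of type $(\mathrm I_\infty,\mathrm I_\infty)$ were known from \cite{BSV}. Fima proved that a non-trivial finite factor never belongs to a realized pair of factors. He also obtained the types $(\mathrm I_\infty,\mathrm{II}_\infty)$, $(\mathrm{II}_\infty,\mathrm{II}_\infty)$ and $(\mathrm{III}_\lambda,\mathrm{III}_\lambda)$, using infinite tensor products of type I factors. These factors are injective. Non-injective factors do arise from compact quantum groups \cite{KS} and from non-discrete groups \cite{Suz,Mor}, but the other algebra is then atomic or abelian. We know of no earlier realized pair of factors with a non-injective member.

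We show that, among group von Neumann algebras, all constraints disappear after either of the two usual stabilizations, namely the free product with $\cL(\FF_\infty)$ and the tensor product with the hyperfinite factor. More precisely, for \emph{all} countable groups $\Gamma$ and $\Lambda$, the pairs
\[
\bigl(\cL(\Gamma*\FF_\infty)\otimes\cB(\ell^2),\ \cL(\Lambda*\FF_\infty)\otimes\cB(\ell^2)\bigr)
\quad\text{and}\quad
\bigl(\cL(\Gamma)\otimes\cR_{0,1},\ \cL(\Lambda)\otimes\cR_{0,1}\bigr)
\]
are realized (Theorems \ref{thm:free} and \ref{thm:mcduff}). The first pair always consists of full factors. The second one, together with Fima's obstruction, settles the problem for all amplifications of McDuff group factors. The problem for arbitrary factors is not settled here, see Remark \ref{rem:open}.

Our quantum groups are bicrossed products \cite{VV,BSV} of totally disconnected groups. For the first pair we adapt the free constructions of sharply $2$-transitive groups of Rips, Segev and Tent \cite{RST} and of Tent and Ziegler \cite{TZ}. We carry them out equivariantly over the $p$-adic $ax+b$ group, so that the diagonal double coset, which would otherwise produce a central projection, has measure zero. For the second pair we put $\Gamma$ in as a direct factor and twist one of the two subgroups by a homomorphism onto $\Gamma$, in the manner of the generalized quantum doubles of Baaj and Vaes \cite{BV}. The dual algebra then comes from an action which must be amenable and must nevertheless move the $\Gamma$-coordinate ergodically. Kaimanovich's double ergodicity of Poisson boundaries \cite{Kai92,Kai03} reconciles these two requirements.

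Section 2 fixes the notation and lists the facts on crossed products that we use. Section 3 treats free products and Section 4 treats tensor products with the hyperfinite factor. The last two sections are independent of each other, except for the final corollary.

\section{Preliminaries}

\paragraph{Realized pairs.}
All \lc{} groups are second countable and all von Neumann algebras have separable predual. We write $\cL(G)$ for the group von Neumann algebra, $\cB=\cB(\ell^2)$, $\cR$ for the hyperfinite $\mathrm{II}_1$ factor and $\cR_{0,1}=\cR\otimes\cB$. By \cite{Co}, $\cR_{0,1}$ is the only injective factor of type $\mathrm{II}_\infty$. If $(P,Q)$ is realized, so is $(Q,P)$, by biduality. If $(P,Q)$ and $(P',Q')$ are realized, the direct product of the two quantum groups realizes $(P\otimes P',Q\otimes Q')$. Throughout, $k=\QQ_3$.

\paragraph{Bicrossed products.}
Two closed subgroups $G_1,G_2$ of a \lc{} group $G$ are \emph{matched} if $G_1\cap G_2=\{1\}$ and $G_1G_2$ is conull in $G$. Equivalently, the base point of $G/G_1$ has a trivial stabilizer and a conull orbit under $G_2$. The indices can be exchanged in this condition. Put
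\[
M(G,G_i)=G_i\ltimes L^\infty(G/G_i).
\]
By \cite{VV} and \cite[Section 3]{BSV}, if $G_1,G_2$ are matched, then $\bigl(M(G,G_1),M(G,G_2)\bigr)$ is realized by their bicrossed product.

\paragraph{Crossed products.}
We use the following standard facts.
\begin{itemize}
\item[(P1)] If a non-singular action of $G$ on $X$ has a conull orbit with stabilizer $Q$, then $G\ltimes L^\infty(X)\simeq\cL(Q)\otimes\cB(L^2(X))$ \cite[Section X.4]{Tak}. In particular, if $G/G_i$ is infinite and a double coset $G_iwG_i$ is conull, then
\[
M(G,G_i)\simeq\cL(G_i\cap wG_iw^{-1})\otimes\cB .
\]
\item[(P2)] For the action of $G_i\times G_i$ on $G$ by left and right translations,
\[
(G_i\times G_i)\ltimes L^\infty(G)\simeq M(G,G_i)\otimes\cB(L^2(G_i)).
\]
This follows by choosing a Borel section of $G\to G/G_i$.
\item[(P3)] Let $G$ act on $N\subset\cB(\mathcal H)$, represent $G\ltimes N$ on $L^2(G)\otimes\mathcal H$, and let $D$ be a closed normal subgroup of $G$. The elements of $G\ltimes N$ which commute with $L^\infty(G/D)\otimes1$ form the subalgebra $D\ltimes N$ \cite[Chapter VII]{NT}.
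\item[(P4)] Let $G$ act on an injective algebra $N$. Then $G\ltimes N$ is injective if $G$ is amenable. It is also injective if $G$ is countable and the centre of $N$ contains, equivariantly, $L^\infty(X)$ for an action on $X$ which is amenable in the sense of Zimmer \cite{AD}.
\end{itemize}

\section{The case of free products}

In this section we prove the following result.

\begin{thm}\label{thm:free}
For all countable groups $\Gamma$ and $\Lambda$ there is a \lc{} quantum group $(M,\Delta)$ with
\[
M\simeq\cL(\Gamma*\FF_\infty)\otimes\cB\qquad\text{and}\qquad\hat M\simeq\cL(\Lambda*\FF_\infty)\otimes\cB .
\]
\end{thm}

Call a pair $(A,B)$ of subgroups of a group $D$ \emph{separated} if $A\cap gBg^{-1}=\{1\}$ for all $g\in D\setminus AB$. The next lemma is a version of Stallings' pull-back argument \cite{Sta}.

\begin{lem}\label{lem:tree}
Let $(A,B)$ be separated in $D$ and let $D'=D*\FF(E)$, where $\FF(E)$ is free on a set $E$. Take subsets $E_A,E_B\subset E$ and elements $\alpha_t\in D$ $(t\in E_A)$ and $\beta_t\in D$ $(t\in E_B)$. Put
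\[
A'=\langle A,\ \alpha_tt\ (t\in E_A)\rangle,\qquad B'=\langle B,\ \beta_tt\ (t\in E_B)\rangle .
\]
Let $\mathcal Y$ be the graph with vertex set $A\backslash D/B$ and, for each $t\in E_A\cap E_B$, one edge from $A\alpha_t\beta_t^{-1}B$ to $AB$. Then $(A',B')$ is separated in $D'$, and $A'\cap B'$ is the free product of $A\cap B$ and a free group isomorphic to $\pi_1(\mathcal Y,AB)$.
\end{lem}

\begin{proof}
There is an automorphism of $D'$ which fixes $D$ and sends $t$ to $\alpha_tt$ for $t\in E_A$. Hence $A'\cap D=A$, and likewise $B'\cap D=B$.

Let $T$ be the Bass--Serre tree of $D'$. Its vertex set is $D'/D$, and it has an edge $(g,t)$ from $gD$ to $gtD$ for each $g\in D'$ and $t\in E$. Edge stabilizers are trivial. The vertices $aD$ and the edges $(a\alpha_t,t)$, for $a\in A'$ and $t\in E_A$, form a connected subgraph, hence a subtree $T_A$. It is invariant under $A'$. Define $T_B$ in the same way.

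Fix $g\in D'$ and put $C=A'\cap gB'g^{-1}$. This group preserves $T_A$ and $gT_B$. If these subtrees are disjoint, $C$ fixes the segment which joins them, so $C=\{1\}$. Otherwise $C$ acts on the tree $T_0=T_A\cap gT_B$.

A vertex of $T_0$ has the form $aD=gbD$ with $a\in A'$ and $b\in B'$. Put $h=a^{-1}gb\in D$. The double coset $AhB$ depends only on the vertex and is constant on $C$-orbits; we call it the label of the vertex. The stabilizer of the vertex in $C$ is $a(A\cap hBh^{-1})a^{-1}$. If two vertices have the same label, we can choose representatives with $a^{-1}gb=a'^{-1}gb'$. Then $a'a^{-1}=gb'b^{-1}g^{-1}$ lies in $C$ and maps the first vertex to the second.

An edge of $T_0$ has the form $(a\alpha_t,t)=(gb\beta_t,t)$ with $t\in E_A\cap E_B$. Its origin has label $A\alpha_t\beta_t^{-1}B$. Since $a\alpha_tt=gb\beta_tt$, its end has label $AB$, and $g\in A'B'$. As above, two edges with the same letter $t$ lie in the same $C$-orbit.

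If $g\notin A'B'$, then $T_0$ is a single vertex, whose label is not $AB$. So $C=\{1\}$ and $(A',B')$ is separated. If $g=1$, then $T_0$ contains the edge $(t^{-1},t)$ for every $t\in E_A\cap E_B$. Hence $C\backslash T_0$ is the connected component of $AB$ in $\mathcal Y$. The stabilizer of the vertex $D$ is $A\cap B$, and vertices with other labels have trivial stabilizers. The structure theorem for groups acting on trees \cite{Ser} gives the decomposition of $C$.
\end{proof}

Let $S$ be the group of affine maps of $k$ and let $S_z$ be the stabilizer of $z\in k$. Then $S_0\cap S_1=\{1\}$, and $S_0S_1=\{s: s(1)\neq0\}$ is conull.

By a \emph{system} we mean a countable group $D$, an action of $S$ on $D$ by automorphisms with open stabilizers, and subgroups $D_{l,z}\subset D$ for $l\in\{1,2\}$ and $z\in k$, such that:
\begin{itemize}
\item $s(D_{l,z})=D_{l,s(z)}$ for all $s\in S$;
\item $(D_{i,0},D_{j,1})$ is separated for every $(i,j)\in I:=\{(1,1),(2,2),(1,2)\}$;
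\item $D_{1,0}\cap D_{2,1}=\{1\}$.
\end{itemize}

\begin{lem}\label{lem:step}
Given a system $D$, $(i,j)\in I$ and $d\in D$, there is a system $D'$ which contains $D$ equivariantly, with $D_{l,z}\subset D'_{l,z}$, such that $d\in D'_{i,0}D'_{j,1}$. For $l=1,2$, the group $D'_{l,0}\cap D'_{l,1}$ is the free product of $D_{l,0}\cap D_{l,1}$ and a free group, which has infinite rank if $i=j=l$.
\end{lem}

\begin{proof}
If $(i,j)=(1,2)$ and $d\in D_{1,0}D_{2,1}$, take $D'=D$. In the other cases choose $n\geq1$ so large that $d$ is fixed by the compact open subgroup
\[
K=\{s\in S:\ s(0)\in3^n\ZZ_3,\ s(1)\in1+3^n\ZZ_3\}.
\]
For $e=sK\in S/K$, put $d_e=s(d)$, $U_e=s(3^n\ZZ_3)$ and $V_e=s(1+3^n\ZZ_3)$. The balls $U_e$ and $V_e$ are disjoint. Moreover, $0\in U_e$ and $1\in V_e$ hold together only for $e=K$.

Let $D'$ be the free product of $D$ and the free group on letters $t_e$, $e\in S/K$, with $s(t_e)=t_{se}$. Let $D'_{l,z}$ be generated by $D_{l,z}$ and the elements
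\[
t_e\quad\text{if } l=i\text{ and }z\in U_e,\qquad\qquad d_e^{-1}t_e\quad\text{if } l=j\text{ and }z\in V_e .
\]
This family is equivariant, and $d=t_K(d^{-1}t_K)^{-1}\in D'_{i,0}D'_{j,1}$. Each letter contributes at most one generator to a given $D'_{l,z}$. So Lemma \ref{lem:tree} applies to the three pairs. It shows that they remain separated, and it gives the free product decompositions.

Consider the graph $\mathcal Y$ of the pair $(D'_{1,0},D'_{2,1})$. If $i=j$, it has no edges. If $(i,j)=(1,2)$, its only edge comes from $t_K$, and this edge is not a loop because $d\notin D_{1,0}D_{2,1}$. In both cases $D'_{1,0}\cap D'_{2,1}=\{1\}$.

Finally, infinitely many $e$ satisfy $0,1\in U_e$, for instance the cosets of the maps $z\mapsto3^{-m}z$ with $m\geq n$. If $i=j=l$, each of them gives a loop in the graph of the pair $(D'_{l,0},D'_{l,1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
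Start with $D=\Gamma*\Lambda$, the trivial action of $S$, $D_{1,z}=\Gamma$ and $D_{2,z}=\Lambda$. This is a system, since a free factor is malnormal and meets every conjugate of the other factor trivially. Apply Lemma \ref{lem:step} repeatedly. By a diagonal enumeration we can arrange that each $(i,j)\in I$ is treated with each element $d$ which appears at some stage. Denote the unions again by $D$ and $D_{l,z}$. Then
\begin{gather*}
D=D_{i,0}D_{j,1}\quad\text{for }(i,j)\in I,\qquad D_{1,0}\cap D_{2,1}=\{1\},\\
D_{1,0}\cap D_{1,1}\simeq\Gamma*\FF_\infty,\qquad D_{2,0}\cap D_{2,1}\simeq\Lambda*\FF_\infty .
\end{gather*}
Give $D$ the discrete topology. The group $G=D\rtimes S$ is locally compact and has closed subgroups $G_{l,z}=D_{l,z}\rtimes S_z$. For $(i,j)\in I$,
\[
G_{i,0}G_{j,1}=S_0DS_1=DS_0S_1\quad\text{is conull},\qquad G_{i,0}\cap G_{j,1}=D_{i,0}\cap D_{j,1}.
\]
In particular $G_{1,0}$ and $G_{2,1}$ are matched. The involution $w(z)=1-z$ conjugates $G_{l,0}$ to $G_{l,1}$. So the double cosets $G_{1,0}wG_{1,0}$ and $G_{2,1}wG_{2,1}$ are conull, and (P1) gives the two isomorphisms.
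\end{proof}

\section{The case of McDuff factors}

The main result of this section is the following.

\begin{thm}\label{thm:mcduff}
For all countable groups $\Gamma$ and $\Lambda$ there is a \lc{} quantum group $(M,\Delta)$ with
\[
M\simeq\cL(\Gamma)\otimes\cR_{0,1}\qquad\text{and}\qquad\hat M\simeq\cL(\Lambda)\otimes\cR_{0,1}.
\]
\end{thm}

We first produce an ergodic action of $\FF_\infty\times\FF_\infty$. We then find this action among the double cosets of a subgroup of $\GL_4(k)$. Finally we enlarge $\GL_4(k)$ so that this subgroup lifts to a member of a matched pair.

\paragraph{An ergodic action.}
Consider the matrices
\[
a=\begin{pmatrix}3&0\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}2&1\\1&2\end{pmatrix},
\]
which are conjugate in $\GL_2(\ZZ_3)$. The images of $\ZZ_3^2$ under $a$, $3a^{-1}$, $b$, $3b^{-1}$ are its four sublattices of index $3$. So the orbit map from the Cayley tree of the free group on $a,b$ to the Bruhat--Tits tree \cite{Ser} is locally bijective, hence an isomorphism. Thus $\FF_2=\langle a,b\rangle$ is a discrete free subgroup of $\GL_2(k)$ without non-trivial scalars. The projective line $\partial=\mathbb P^1(k)$ is identified with the space of infinite reduced words. The uniform probability measure $\nu$ on this space lies in the Haar class. We write $[g]$ for the set of infinite words which begin with $g$.

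Let $F=\FF_2\cap\mathrm{SL}_2(k)$. This is the group of words with exponent sum zero. It is free on the elements $a^jba^{-j-1}$, $j\in\ZZ$, one of which is $c=ba^{-1}$.

Put $Y=(k^2\setminus\{0\})/\ZZ_3^*$. Using the maximum norm, identify $Y$ with $\partial\times\ZZ$ by $v\mapsto(kv,\log_3\|v\|)$. If $s$ is a letter, $v$ lies on the line $\eta$ and the word $s\eta$ is reduced, then $\|sv\|^2=3\,|\det s|\,\|v\|^2$. This is immediate for $s=a^{\pm1}$ and follows by conjugation for $s=b^{\pm1}$. Therefore
\begin{equation}\label{eq:height}
g\cdot(\eta,m)=(g\eta,\ m+|g|/2)\qquad\text{if $g\in F$ and the word $g\eta$ is reduced},
\end{equation}
where $|g|$ is the word length.

\begin{prop}\label{prop:erg}
Let $\phi:F\to\Gamma$ be a surjective homomorphism with $\phi(c)=1$. Then the action of $F\times F$ on $Y\times\Gamma\times Y$ given by
\[
(f,f')\cdot(y,\gamma,y')=\bigl(fy,\ \phi(f)\gamma\phi(f')^{-1},\ f'y'\bigr)
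\]
is ergodic.
\end{prop}

The first half of the proof is a tree analogue of a known property of horocycle flows on regular covers \cite{Kai00}. The second half is Kaimanovich's theorem on bi-harmonic functions \cite{Kai92,Kai03}. We give both arguments in full.

\begin{proof}
We first show that a $\ker\phi$-invariant function $\Phi\in L^\infty(Y)$ does not depend on the coordinate $m$. Let $g\in F\setminus\{1\}$. Choose $c'\in\{c,c^{-1}\}$ and a letter $s$ such that the words $gs$ and $gc's$ are reduced. By \eqref{eq:height}, the element $gc'g^{-1}\in\ker\phi$ maps $(gs\eta,m)$ to $(gc's\eta,m+1)$. Hence the average of $\Phi(\cdot,m)$ over $[gs]$ equals the average of $\Phi(\cdot,m+1)$ over $[gc's]$. Both cylinders have measure at least $3^{-3}\nu([g])$.

The letters of a $\nu$-random word $\xi$ form an ergodic stationary Markov chain, and their exponents $\pm1$ have mean zero. By Atkinson's recurrence theorem \cite{Atk}, almost every $\xi$ has infinitely many prefixes $g$ in $F$. By the martingale convergence theorem, for almost every $\xi$ and all $m$, the average of $|\Phi(\cdot,m)-\Phi(\xi,m)|$ over $[g]$ tends to $0$ along these prefixes. It follows that $\Phi(\xi,m)=\Phi(\xi,m+1)$.

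Now let $\Phi\in L^\infty(Y\times\Gamma\times Y)$ be $F\times F$-invariant. Applying the above in each $Y$-variable, we see that $\Phi$ is a function on $\partial\times\Gamma\times\partial$.

Let $(X_n)$ be the simple random walk on $\FF_2$. It converges to a point $X_\infty\in\partial$ with law $\nu$. For $\Psi\in L^\infty(\partial)$, the integrals $\int\Psi\,d(X_n\nu)$ form a bounded martingale with limit $\Psi(X_\infty)$. The exponent sum of $X_n$ is a simple random walk on $\ZZ$, so $X_n\in F$ infinitely often. This has two consequences. First, a function $\Psi$ with $\int\Psi\,d(g\nu)=0$ for all $g\in F$ vanishes almost everywhere. Second, the law $\mu$ of the first return to $F$ satisfies $\sum_g\mu(g)\,g\nu=\nu$, by optional stopping. The measure $\mu$ is symmetric, by reversal of paths, and its support generates $F$ as a semigroup.

For $x\in F$ put $u(x)=\iint\Phi(\xi,\phi(x),\eta)\,d\nu(\xi)\,d\nu(\eta)$. The invariance of $\Phi$ gives
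\begin{equation}\label{eq:poisson}
\iint\Phi(\xi,\phi(x),\eta)\,d(g\nu)(\xi)\,d(g'\nu)(\eta)=u(g^{-1}xg')\qquad(g,g'\in F).
\end{equation}
Hence $u(x)=\sum_g\mu(g)u(gx)=\sum_g\mu(g)u(xg)$. Let $P_n$ be the product of the first $n$ terms of a sequence of independent elements with law $\mu$, and put $v_g(x)=u(xg)-u(x)$. Since $u(P_n)$ is a bounded martingale,
\[
\sum_{n\geq0}\sum_g\mu(g)\,\mathbb E|v_g(P_n)|^2<\infty .
\]
On the other hand $v_g(x)=\sum_{g'}\mu(g')v_g(g'x)$, so $\mathbb E|v_g(P_n)|^2$ is non-decreasing in $n$. Thus $v_g=0$ for every $g$ in the support of $\mu$, and $u$ is constant. By \eqref{eq:poisson} and the first consequence above, applied in each variable, $\Phi$ is constant.
\end{proof}

\paragraph{Subgroups of $\GL_4(k)$.}
Let $B\subset\GL_2(k)$ be the group of upper triangular matrices whose first diagonal entry lies in $\ZZ_3^*$, so that $Y=\GL_2(k)/B$. Identify $k^2$ with the field $E=k(\sqrt3)$. Let $A\subset E^*\subset\GL_2(k)$ be generated by $\sqrt3$ and the principal units of $E$ of norm $1$. Since $E/k$ is totally ramified and squaring is bijective on $1+3\ZZ_3$, we have $E^*=A\times\ZZ_3^*$. So $A$ is a closed abelian subgroup which acts simply transitively on $Y$. In other words, $\GL_2(k)=AB$ and $A\cap B=\{1\}$.

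Put $H=\GL_4(k)$ and write its elements in $2\times2$ blocks. Define the closed subgroups
\[
H_1=\begin{pmatrix}\GL_2(k)&0\\ *&A\end{pmatrix},\qquad
H_2=\begin{pmatrix}F&*\\0&B\end{pmatrix},\qquad
H_0=\begin{pmatrix}1&*\\0&B\end{pmatrix},
\]
and put $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The group $H_0$ is solvable. It is open and normal in $H_2$, with quotient $F$.

We have $H_1\cap H_0=\{1\}$, and $H_1H_0$ consists of the matrices with invertible upper left block. So $H_1$ and $H_0$ are matched. The set $H_1wH_1$ consists of the matrices with invertible upper right block. Hence
\begin{equation}\label{eq:H1}
H_1wH_1\text{ is conull},\qquad H_1\cap wH_1w^{-1}=A\times A .
\end{equation}

Let $U\subset H_0$ be the group of block upper unitriangular matrices. Almost every $g\in H$ can be written uniquely as
\begin{equation}\label{eq:bruhat}
g=u\begin{pmatrix}0&l\\ l'^{-1}&0\end{pmatrix}u',\qquad u,u'\in U,\quad l,l'\in\GL_2(k),
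\end{equation}
and these coordinates respect the Haar measure classes. If $h,h'\in H_2$ have diagonal blocks $(f,\beta)$ and $(f',\beta')$, then passing from $g$ to $hgh'^{-1}$ has the effect
\begin{equation}\label{eq:move}
(l,l')\longmapsto(fl\beta'^{-1},\ f'l'\beta^{-1}).
\end{equation}
This implies that $H_2$ acts essentially freely on $H/H_2$. Indeed, a non-trivial element of $F$ fixes at most two points of $\partial$. So for almost every $g$ the equation $hgh'^{-1}=g$ forces $f=f'=1$, then $\beta=\beta'=1$, and then $h=1$ by uniqueness in \eqref{eq:bruhat}.

\paragraph{Enlarging a matched pair.}
Let $\rho:W\to\Omega$ be a local homeomorphism between second countable, totally disconnected \lc{} Hausdorff spaces. Assume that the fibres are infinite and that $\Omega$ has no isolated point. Let $\Sigma(W)$ be the group of homeomorphisms of $W$ which preserve each fibre and are the identity outside a compact set.

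\begin{lem}\label{lem:sigma}
The group $\Sigma(W)$ has the following properties.
\begin{enumerate}
\item[(a)] It is countable and locally finite. If a \lc{} group acts continuously on $W$ and permutes the fibres, then it acts on $\Sigma(W)$ by conjugation, with open stabilizers.
\item[(b)] Let $x\neq y$ be in the same fibre. Some $\sigma\in\Sigma(W)$ exchanges $x$ and $y$, fixes the rest of this fibre, and is trivial on any finitely many other fibres given in advance.
\item[(c)] Let $d\neq\mathrm{id}$ be a homeomorphism of $W$ which preserves each fibre. Some $\sigma\in\Sigma(W)$ does not commute with $d$ and is trivial on any finitely many fibres given in advance.
\end{enumerate}
\end{lem}

\begin{proof}
Call a compact open subset of $W$ on which $\rho$ is injective a sheet.

(a) Let $\sigma\in\Sigma(W)$ be trivial outside the compact open set $O$. Over a small neighbourhood of any point of $\Omega$, the set $O$ is a disjoint union of finitely many sheets with the same image, which are permuted by $\sigma$. By compactness, $O$ has a finite partition into sheets which are permuted by $\sigma$, and this permutation determines $\sigma$. There are only countably many sheets, so $\Sigma(W)$ is countable. A homeomorphism which permutes the fibres and preserves each sheet of the partition commutes with $\sigma$, and the stabilizer of a compact open set is open. Finally, the fibres of $\rho|_O$ have bounded cardinality. So the elements which are trivial outside $O$ form a subgroup of a direct power of a finite symmetric group, and such a group is locally finite.

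(b) Exchange two small disjoint sheets around $x$ and $y$ which have the same image.

(c) The set of points moved by $d$ is open. So it contains a point $x$ outside the given fibres. Choose $y\notin\{x,dx\}$ in the fibre of $x$, and take $\sigma$ as in (b). Then $\sigma dx=dx\neq dy=d\sigma x$.
\end{proof}

Let $C$ be the discrete group of locally constant, compactly supported functions $H\to\ZZ/2\ZZ$, on which $H$ acts by left translations.

\begin{prop}\label{prop:tower}
There are a countable locally finite group $D$, an action of $H$ on $D$ with open stabilizers, and matched subgroups $G_1,G_2$ of $G=D\rtimes H$ with the following properties. Here $\pi:G\to H$ is the projection and $D_i=D\cap G_i$.
\begin{enumerate}
\item[(i)] $\pi(G_i)=H_i$, $H_1\subset G_1$ and $H_0\subset G_2$.
\item[(ii)] Let $z\in G/G_i$ lie outside the fibre of the base point under $G/G_i\to H/H_i$. The fibre of $z$ is infinite, $D_i$ acts transitively on it, and the stabilizer of $z$ in $D_i$ is an infinite ICC group.
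\item[(iii)] $C$ is an $H$-invariant subgroup of $D_1$, and there is a homomorphism $r:G\to C\rtimes H$ which is the identity on $C\rtimes H$ and maps $D$ to $C$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct groups $G^{(n)}=D^{(n)}\rtimes H$ with matched subgroups $G^{(n)}_1,G^{(n)}_2$, such that $G_i^{(n)}$ is an open subgroup of the inverse image of $H_i$. Start with
\[
G^{(0)}=C\rtimes H,\qquad G_1^{(0)}=C\rtimes H_1,\qquad G_2^{(0)}=H_0 .
\]
For $n\geq1$, let $i=2$ if $n$ is odd and $i=1$ if $n$ is even. We call $i$ the side of step $n$ and denote the other index by $j$. The map
\[
W_n:=G^{(n-1)}/G_i^{(n-1)}\longrightarrow H/H_i
\]
is a local homeomorphism. Put $\Sigma_n=\Sigma(W_n)$ and $G^{(n)}=\Sigma_n\rtimes G^{(n-1)}$. This group acts on $W_n$. Let $G_i^{(n)}$ be the stabilizer of the base point, and let $G_j^{(n)}=G_j^{(n-1)}$.

The fibres of $W_n$ are infinite, since the infinite group $C$ (for $n=1$) or $\Sigma_{n-1}$ (for $n\geq2$) acts freely on them. By Lemma \ref{lem:sigma}(a), $D^{(n)}=\Sigma_n\rtimes D^{(n-1)}$ is countable and locally finite, and $H$ acts on it with open stabilizers. We have $G^{(n)}/G_i^{(n)}=W_n$, and the action of $G_j^{(n)}$ on this space is the one we had before. So the new subgroups are again matched. Also $G_l^{(n)}\cap G^{(n-1)}=G_l^{(n-1)}$ for $l=1,2$.

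Let $G$, $D$ and $G_i$ be the increasing unions. Each $G^{(n)}$ is open in $G$, so $G_1$ and $G_2$ are closed and matched. The space $G/G_i$ is the increasing union of the $W_n$ over the steps $n$ of side $i$. Property (iii) follows by composing the projections $G^{(n)}\to G^{(n-1)}$. If $h\in H_2$, then $h$ maps the base point of $W_1$ into its own fibre, so $\sigma h\in G_2$ for some $\sigma\in\Sigma_1$. This proves (i), whose other assertions are clear. The transitivity in (ii) follows from Lemma \ref{lem:sigma}(b).

It remains to prove the ICC property. We claim that $D^{(n-1)}$ acts faithfully on $W_n$ for $n\geq2$. Suppose that $d\in D^{(n-1)}$ acts trivially. Then all its conjugates in $G^{(n-1)}$ lie in $G_i^{(n-1)}=G_i^{(n-2)}\subset G^{(n-2)}$. For $\sigma\in\Sigma_{n-1}$ this gives
\[
\sigma d\sigma^{-1}d^{-1}\in\Sigma_{n-1}\cap G^{(n-2)}=\{1\}.
\]
By Lemma \ref{lem:sigma}(c), $d$ acts trivially on $W_{n-1}$. So $d\in G_j\cap G_i=\{1\}$, which proves the claim.

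The stabilizer of $z$ in $D_i$ is non-trivial by Lemma \ref{lem:sigma}(b). Let $d\neq1$ belong to it. For every large step $n$ of side $i$, we have $z\in W_n$ and $d\in D^{(n-1)}$. By the claim and Lemma \ref{lem:sigma}(c), there is $\sigma_n\in\Sigma_n$ which fixes $z$ and the base point and does not commute with $d$. The elements $\sigma_nd\sigma_n^{-1}d^{-1}\in\Sigma_n\setminus\{1\}$ are pairwise distinct. So $d$ has infinitely many conjugates in the stabilizer.
\end{proof}

\paragraph{The two algebras.}
Fix $G$, $G_1$, $G_2$ as in Proposition \ref{prop:tower}. The use of compact open subgroups in the next proof is close to that in \cite{Suz,Mor}.

\begin{lem}\label{lem:M}
We have $M(G,G_1)\simeq\cR_{0,1}$.
\end{lem}

\begin{proof}
By \eqref{eq:H1} and properties (i) and (ii), the double coset $G_1wG_1$ is conull and
\[
Q:=G_1\cap wG_1w^{-1}=D_w\rtimes(A\times A),
\]
where $D_w$ is the stabilizer of $wG_1$ in $D_1$. The group $D_w$ is locally finite and ICC, and it contains $C$ by (iii). So $Q$ is amenable and unimodular, and $\cL(Q)$ is injective and semifinite. By (P1), it suffices to show that $\cL(Q)$ is a factor which is not of type I.

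Let $x$ be central in $\cL(Q)$. Take a compact open subgroup $K_0\subset H$ and put $K=K_0\cap(A\times A)$. For $h\in H$, the element $\delta_h=1_{K_0h}\in C$ commutes with $K$. Since $x$ commutes with left and right translations, the function $\xi=x1_K\in L^2(Q)$ is right $K$-invariant and is invariant under conjugation by each $\delta_h$.

Let $q=dt$ with $d\in D_w$ and $t\in(A\times A)\setminus K$. The $C$-component of $r(\delta_hq\delta_h^{-1})$ is $r(d)+1_{K_0h\cup tK_0h}$. It takes infinitely many values as $h$ varies. So $\xi$ takes the value $\xi(q)$ on infinitely many cosets of $K$, and therefore $\xi(q)=0$. Thus $x1_K$ is supported in the open subgroup $D_wK$.

Applying this to all smaller subgroups $K_0$ and translating on the right, we find that $x$ preserves $L^2(D_wKq)$ for all $K$ and all $q\in Q$. Hence $x$ commutes with $L^\infty(Q/D_w)$. By (P3), $x\in\cL(D_w)$, and so $x$ is a scalar.

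Finally, let $p\in\cL(Q)$ be the projection which averages over $K$. It has finite trace, and $p\cL(Q)p$ contains the infinitely many linearly independent elements $p\lambda(\delta_h)$. So $\cL(Q)$ is not of type I.
\end{proof}

Now let $\Gamma$ be a countable group. Since $c$ belongs to an infinite free basis of $F$, there is a surjection $\phi:F\to\Gamma$ with $\phi(c)=1$. Let $\psi$ be the composition $G_2\to H_2\to F\to\Gamma$. Define
\[
\bG=\Gamma\times G,\qquad \bG_1=\Gamma\times G_1,\qquad \bG_2=\{(\psi(s),s):\ s\in G_2\}.
\]
These subgroups are closed, $\bG_1\cap\bG_2=\{1\}$ and $\bG_1\bG_2=\Gamma\times G_1G_2$. So they are matched. We identify $\bG_2$ with $G_2$.

\begin{lem}\label{lem:Mhat}
We have $M(\bG,\bG_2)\simeq\cR_{0,1}$.
\end{lem}

\begin{proof}
Put $Z=\bG/\bG_2$ and $N=G_2\ltimes L^\infty(Z)$. Let $\bar Z=D\backslash Z$. This is the quotient of $\Gamma\times H$ by the graph of the homomorphism $H_2\to\Gamma$, and it maps onto $\Omega=H/H_2$. Note that $G_2/D_2=H_2$.

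\emph{A relative commutant.} Represent $N$ on $L^2(G_2\times Z)$ in the usual way, and write $\omega\in\Omega$ for the image of $z\in Z$. Let $x\in N$ commute with $L^\infty(\Omega)\subset N$. Then $x$ commutes with the functions of $\pi(s)\omega$ on $G_2\times Z$. It also commutes with the functions of $\omega$, since these belong to $N'$. As $H_2$ acts essentially freely on $\Omega$, the pair $(\pi(s)\omega,\omega)$ determines $\pi(s)$ almost everywhere. So $x$ commutes with $L^\infty(G_2/D_2)\otimes1$. By (P3),
\[
N_0:=L^\infty(\Omega)'\cap N=D_2\ltimes L^\infty(Z).
\]
Since $\psi$ is trivial on $D_2$, the projection $Z\to G/G_2$ identifies each fibre of $Z\to\bar Z$, $D$-equivariantly, with a fibre of $G/G_2\to\Omega$. By property (ii) and (P1), $N_0$ is a direct integral over $\bar Z$ of factors $\cL(D_{2,z})\otimes\cB$, where the stabilizers $D_{2,z}$ are infinite ICC groups. Thus $N_0$ is of type $\mathrm{II}_\infty$ and its centre is $L^\infty(\bar Z)$.

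\emph{$N$ is a factor.} A central element of $N$ lies in the centre of $N_0$, so it is an $H_2$-invariant function on $\bar Z$. Equivalently, it is a function on $\Gamma\times H$ which is invariant under left and right translations by the graph of $H_2\to\Gamma$. Use the coordinates \eqref{eq:bruhat}. By \eqref{eq:move}, invariance under $H_0\times H_0$ means that the function depends only on $(lB,\gamma,l'B)\in Y\times\Gamma\times Y$. The remaining group $F\times F$ acts on this space exactly as in Proposition \ref{prop:erg}. So the function is constant.

\emph{$N$ is injective.} Let $J$ be the kernel of $G_2\to F$. It is an extension of the solvable group $H_0$ by the locally finite group $D_2$, so it is amenable and $J\ltimes L^\infty(Z)$ is injective. Since $F$ is free, $G_2=J\rtimes F$ and $N=F\ltimes(J\ltimes L^\infty(Z))$. By \eqref{eq:move}, the line spanned by the first column of $l$ defines a non-singular map $Z\to\partial$, which is equivariant for $G_2\to F$. It embeds $L^\infty(\partial)$ equivariantly in the centre of $J\ltimes L^\infty(Z)$. The action of the discrete subgroup $F\subset\GL_2(k)$ on $\partial$ is amenable, because the stabilizers in $\GL_2(k)$ are solvable \cite[Section 4.3]{Zim}. By (P4), $N$ is injective.

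\emph{$N$ is of type $\mathrm{II}_\infty$.} By (P2), $\tilde N=(G_2\times G_2)\ltimes L^\infty(\bG)$ is an amplification of $N$. The group $\bG$ is unimodular, so its Haar measure is invariant under $G_2\times G_2$. The modular group $(\sigma_t)$ of the dual weight therefore fixes $L^\infty(\bG)$ and satisfies
\[
\sigma_t(\lambda_{(s,s')})=\delta(s)^{it}\delta(s')^{it}\lambda_{(s,s')},
\]
where $\delta$ is the modular function of $G_2$. As $D_2$ is discrete, $\delta$ is lifted from $H_2$. Conjugation by an element of $H_2$ with diagonal blocks $(f,\beta)$ has modulus $|\det\beta|^{-2}$ on $U$ and modulus $|\det\beta|^{-1}$ on $B$. So $\delta$ is a fixed power of $|\det\beta|$.

For $g\in H$ with invertible lower left block $g_{21}$, put $\theta(g)=|\det g_{21}|^2/|\det g|$. With the notation of \eqref{eq:move},
\[
\theta(hgh'^{-1})=|\det\beta|\,|\det\beta'|\,\theta(g).
\]
View $\theta$ as a function on $\bG$. Then $\sigma_t=\mathrm{Ad}\,\theta^{i\kappa t}$ for a real constant $\kappa$. Hence $\tilde N$ and $N$ are semifinite.

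The factor $N$ is infinite, because $N_0$ is properly infinite. It is not of type I, because the relative commutant of an abelian subalgebra of a type I factor is of type I, while $N_0$ is of type II. So $N$ is the injective factor of type $\mathrm{II}_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mcduff}]
We have $\bG/\bG_1=G/G_1$, and $\Gamma$ acts trivially on this space. So Lemma \ref{lem:M} gives
\[
M(\bG,\bG_1)=\cL(\Gamma)\otimes M(G,G_1)\simeq\cL(\Gamma)\otimes\cR_{0,1}.
\]
By Lemma \ref{lem:Mhat}, the pair $(\cL(\Gamma)\otimes\cR_{0,1},\cR_{0,1})$ is realized. Replacing $\Gamma$ by $\Lambda$ and passing to the dual, so is $(\cR_{0,1},\cL(\Lambda)\otimes\cR_{0,1})$. Take the direct product of the two quantum groups and use $\cR_{0,1}\otimes\cR_{0,1}\simeq\cR_{0,1}$.
\end{proof}

For a $\mathrm{II}_1$ factor $P$ and $0<s\leq\infty$, let $P^s$ be its amplification, with $P^\infty=P\otimes\cB$. Recall that $P$ is McDuff if $P\simeq P\otimes\cR$.

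\begin{cor}
\begin{enumerate}
\item Let $P$ and $Q$ be $\mathrm{II}_1$ factors of countable groups. Assume that both are McDuff, or that both groups have $\FF_\infty$ as a free factor. Then $(P^s,Q^t)$ is realized if and only if $s=t=\infty$.
\item There is a \lc{} quantum group with $M\simeq\hat M\simeq\cL(\FF_\infty)\otimes\cB$.
\item For every $\lambda\in[0,1]$ there are \lc{} quantum groups of type $(\mathrm{III}_\lambda,\mathrm{III}_\lambda)$ for which exactly one, respectively both, of the two factors are non-injective.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), sufficiency follows from Theorems \ref{thm:free} and \ref{thm:mcduff}. For necessity, a \lc{} quantum group whose algebra is a finite factor is compact \cite[Section 3]{Fima}, so its dual algebra is of type I. Statement (2) is Theorem \ref{thm:free} for trivial groups. For (3), apply Theorem \ref{thm:mcduff} with $\Gamma=\FF_2$ and with $\Lambda$ trivial or equal to $\FF_2$. Then take the direct product with Fima's injective example of type $(\mathrm{III}_\lambda,\mathrm{III}_\lambda)$. Tensoring with a semifinite factor does not change the type of a type III factor.
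\end{proof}

\begin{rem}\label{rem:open}
The unitary antipode is an involutive anti-automorphism of $M$, so not every infinite factor belongs to a realized pair. We do not know whether every infinite factor with such an anti-automorphism does. We also do not know whether the stabilizations in our theorems can be reduced to a tensor product with $\cB$, for instance whether $(\cL(\Gamma)\otimes\cB,\cB)$ is realized for some non-amenable ICC group $\Gamma$.
\end{rem}

\end{document}
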